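\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\indiq}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title[Sparse systems of Hawkes processes]{Optimal estimation in bounded time for a sparse, partially observed system of Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ Hawkes processes interacting through a hidden directed Erd\H{o}s--R\'enyi graph of mean degree $d=Np$, and we record $K\le N$ of them during a fixed time interval. The spontaneous rate and the kernel are unknown. We build an explicit estimator of $d$ with relative error of order $d/\sqrt K$, prove a central limit theorem for it, and show that this rate is minimax optimal for all $K\le N$. A bounded time therefore suffices if and only if $d\ll\sqrt K$. This covers the sparse regimes $p=c/N$ and $p=(\log N)/N$. No subcriticality is assumed, and $N$ may be unknown.
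\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
Fix a horizon $T>0$. The unknown parameters are $p\in(0,1]$, $\mu>0$ and a bounded measurable function $\phi:[0,T]\to[0,\infty)$. For a population of size $N$, we put
$$d=Np,\qquad \beta=1/d.$$
Let $(\theta_{ij})_{1\le i,j\le N}$ be i.i.d. Bernoulli$(p)$ variables. Independently, let $\Pi^1,\dots,\Pi^N$ be independent Poisson measures on $[0,\infty)^2$ with Lebesgue intensity. We study, for $t\le T$,
\begin{equation}\label{sys}
Z^i_t=\int_0^t\!\int_0^\infty\indiq_{\{u\le\lambda^i_s\}}\Pi^i(ds,du),\qquad
\lambda^i_t=\mu+\frac1d\sum_{j=1}^N\theta_{ij}\int_0^{t-}\phi(t-s)dZ^j_s .
\end{equation}
This is the system of Delattre and Fournier \cite{DF} with kernel $\phi/p$, and it is well posed by \cite[Proposition 1]{DF}. Dividing by $d$ instead of $N$ keeps the interaction of order one when $p\to0$. The data are $(Z^i_t)_{i\le K,\,t\le T}$, for some $K\le N$.

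\subsection{An illustrating example}
A topic appears on a social network at time $0$, and $Z^i_t$ counts the posts of account $i$ about it. Account $i$ follows account $j$ when $\theta_{ij}=1$. It posts on its own at rate $\mu$, and it also reacts to the accounts it follows. We see the time stamps of $K$ accounts during one day, and we ask how many accounts a typical user follows.

If $K^2d\ll N$, then with high probability the sample contains no link at all. The question can still be answered, because an account driven by few sources is more irregular than an account driven by many.

\subsection{Motivations and main goals}
The estimation of $p$ was initiated in \cite{DF}, for $K=N$. Liu treated partial observation in \cite{L1} and obtained central limit theorems in \cite{L2}; see also Liu, Xu and Zhang \cite{LXZ}. In all these works $p$ is fixed, and the number of actions per individual must be much larger than $N/\sqrt K$.

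Chevallier, L\"ocherbach and Ost \cite[Section 1]{CLO}, who developed the analogous theory for binary chains, raise as an open question its extension to the sparse regimes $p=c/N$ and $p\sim(\log N)/N$. We answer this question for the Hawkes system \eqref{sys}. The dense proofs do not carry over. For bounded $d$, the row sums of $(\theta_{ij}/d)$ are unbounded, an individual is not close to a Poisson process, and the mean-field formulas that identify $p$ are no longer valid.

We start from the statistic at the heart of \cite{L2}: the empirical variance of the observed counts, minus its Poisson part. It is shown there that its noise is an iterated martingale integral, of order $K^{-1/2}$ when the counts are of order one. In a sparse graph its signal is of order $1/d$, so that one may hope to dispense with long observation times. The difficulty is that, in bounded time, this signal depends on the whole function $\phi$. We remove $\phi$ by an exact convolution identity.

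\subsection{Assumptions}
For some constant $L\ge\max(1,2/T)$, we suppose that
\begin{equation}\tag{$H$}
\frac1L\le\mu\le L,\qquad \sup_{[0,T]}\phi\le L,\qquad \int_0^T\phi(t)dt\ge\frac1L,\qquad \frac1L\le d\le N.
\end{equation}
The kernel needs no regularity and its integral may exceed $1$. Some positivity is necessary: if $\phi=0$ a.e., the law of the data does not depend on $d$.

\subsection{The result for the estimator}\label{ssest}
Put $\iota(t)=t$. For functions $x,x'$ on $[0,T]$, put $(x\otimes x')(s,t)=x(s)x'(t)$ and $x^\wedge(s,t)=x(s\wedge t)$. We introduce
$$
\bar Z=\frac1K\sum_{i=1}^KZ^i,\qquad \cH=\frac1K\sum_{i=1}^KZ^i\otimes Z^i,\qquad \cV=\cH-\bar Z\otimes\bar Z-\bar Z^\wedge .
$$
Thus $\cV$ is a two-time version of the corrected variance of \cite{DF,L2}. Let $\HH=L^2([0,T]^2)$, with the convolution
$$(u\star u')(s,t)=\int_0^s\!\int_0^tu(s-s',t-t')u'(s',t')\,dt'ds'.$$
For $(x,h)$ in $\BB=L^2([0,T])\times\HH$, we define four elements of $\HH$:
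\begin{align*}
X_0&=(x\otimes x)\star(h-x\otimes x-x^\wedge), & X_1&=(x\otimes x)\star h,\\
X_2&=(x\otimes\iota+\iota\otimes x)\star h, & X_3&=(\iota\otimes\iota)\star h .
\end{align*}
If $X_1,X_2,X_3$ are linearly independent, let $\Psi(x,h)$ be the coefficient of $X_1$ in the orthogonal projection of $X_0$ on their span. Otherwise let $\Psi(x,h)=0$. We set
$$\hat\beta=\Psi(\bar Z,\cH),\qquad \hat d=1/\hat\beta\ \text{ if $\hat\beta>0$},\qquad \hat d=0\ \text{ otherwise}.$$
In words, we regress $(\bar Z\otimes\bar Z)\star\cV$ on three functions. There is no tuning parameter, and neither $N$ nor $L$ is used. If $N$ is known, $\hat d/N$ estimates $p$.

\begin{theorem}\label{thrate}
Assume $(H)$. There is $C$, depending only on $(T,L)$, such that for all $1\le K\le N$ and all $\e\in(0,1]$,
$$
P\Big(\Big|\hat\beta-\frac1d\Big|\ge\e\Big)\le\frac C{K\e^2},\qquad
P\Big(\Big|\frac{\hat d}d-1\Big|\ge\e\Big)\le\frac{Cd^2}{K\e^2}.
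$$
\end{theorem}

Let $\hat\sigma^2$ be the empirical variance of the $K$ numbers $\Psi'(\bar Z,\cH)(Z^i,Z^i\otimes Z^i)$, where $\Psi'$ is the differential of $\Psi$. We put $\hat\sigma=0$ if the regressors are linearly dependent. Let $m$ be the bounded solution of $m=\mu+\phi*m$ on $[0,T]$.

\begin{theorem}\label{thclt}
Fix $(\mu,\phi)$ and assume $(H)$. We work in the regime $K\to\infty$, $K/N\to\gamma\in[0,1]$ and $1/d\to b\in[0,L]$.

(i) There is $\sigma>0$, depending only on $(T,\mu,\phi,b,\gamma)$, such that
$$\sqrt K\Big(\hat\beta-\frac1d\Big)\Longrightarrow\mathcal N(0,\sigma^2).$$
If moreover $d/\sqrt K\to0$, then $\frac{\sqrt K}d(\hat d/d-1)$ has the same limit.

(ii) If $b=0$, then for every $\gamma$, with $f$ given by \eqref{deff},
$$\sigma^2=2\int_0^T\!\int_0^Tf(s,t)^2m(s)m(t)\,dsdt .$$

(iii) If $\gamma b=0$, then $\hat\sigma\to\sigma$ in probability.
\end{theorem}

Point (iii) gives asymptotic confidence intervals for $1/d$ as soon as $d\to\infty$ or $K=o(N)$.

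\subsection{The result on optimality}
Let $P^K_d$ be the law of the data, for given $N,\mu,\phi$.

\begin{theorem}\label{thlow}
Assume $(H)$, and let $d,d'\in[1/L,N/2]$. There is $C$, depending only on $(T,L)$, such that the following bounds hold.

(i) $\|P^N_d-P^N_{d'}\|_{TV}\le C\sqrt N\,|1/d-1/d'|$.

(ii) If $\phi=0$ on $[0,T/2]$, then $\|P^K_d-P^K_{d'}\|_{TV}\le C\sqrt K\,|1/d-1/d'|$ for all $K\le N$.
\end{theorem}

\begin{cor}\label{corminimax}
There are $c,C>0$, depending only on $(T,L)$, such that for all $1\le K\le N$ and $d_0\in[1/L,N/4]$,
$$
c\min\Big(1,\frac{d_0}{\sqrt K}\Big)\le\inf_{\tilde d}\,\sup\,\E\Big[1\wedge\Big|\frac{\tilde d}d-1\Big|\Big]\le C\min\Big(1,\frac{d_0}{\sqrt K}\Big).
$$
The infimum is over all estimators, and the supremum is over all $(\mu,\phi,d)$ satisfying $(H)$ with $d\in[d_0,2d_0]$.
\end{cor}

Suppose that $K$ is of order $N$. By (i), the lower bound then holds for each $(\mu,\phi)$, even when these are known. The optimal relative error is $N^{-1/2}$ for $p=c/N$, and $N^{-1/2}\log N$ for $p=(\log N)/N$. In the first case a longer observation cannot improve the order. Indeed, two parameters with the same $\phi/d$ differ only through the law of $\theta$, and $\theta$ itself gives $d$ with relative precision $(Nd)^{-1/2}$.

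We point out three restrictions. The estimator uses that the system has no past before time $0$, as in \cite{DF,L1,L2}; we treat neither stationary data nor the chains of \cite{CLO}. For $K=o(N)$, the lower bound is a worst case over $\phi$. Finally, when $\sqrt K\lesssim d\ll N$ no fixed horizon suffices, and we do not study growing horizons.

\subsection{References and fields of application}
Hawkes processes \cite{H} are standard models for spike trains, transactions and messages, and the networks behind such data are usually sparse. Mean-field limits on diluted random graphs with diverging degrees were proved by Agathe-Nerine \cite{AN}. They do not retain $d$ in our normalization.

Another route to $d$ is to reconstruct the graph. For bounded degrees and weak interactions, Linkerh\"agner et al. \cite{LB} show that this takes a time of order $\log N$. Mossel and Sridhar \cite{MS} reconstruct non-stationary networks of bounded degree in polylogarithmic time. Our results show that the mean degree is available sooner, and from a sample that may contain no edge. The optimality of estimators of $p$ is discussed in \cite{DF,L1,CLO} through simplified models, whereas Theorem \ref{thlow} concerns \eqref{sys} itself.

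We use the following known ideas.

$\bullet$ The corrected variance comes from \cite{DF}, and the role of the iterated martingale integral in its fluctuations from \cite{L2}.

$\bullet$ For a given graph, expansions over family trees go back to the branching representation of Hawkes and Oakes \cite{HO}; see Jovanovi\'c, Hertz and Rotter \cite{JHR}. We average them over the graph by the usual count of vertices against edges.

$\bullet$ Eliminating an unknown filter by commutativity of convolution is the principle of the cross-relation method in signal processing \cite{XLTK}.

\subsection{Plan of the paper}
Section \ref{secpre} introduces the genealogy of the actions. In Section \ref{secmom} we average over the graph and obtain limit theorems for empirical moments. Section \ref{secpsi} studies $\Psi$, and Section \ref{secfin} proves Theorems \ref{thrate} and \ref{thclt}. Optimality is the subject of Section \ref{seclow}, which does not use Theorem \ref{thclt}. Two counting lemmas are left to the appendix.

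\subsection{Important notation}
The symbols $P$ and $\E$ include the average over $\theta$, and $\E_\theta$ is the expectation given $\theta$. Under $P$ the processes $Z^i$ are exchangeable. Assumption $(H)$ is always in force. Constants $c,C>0$ depend only on $(T,L)$ and on their subscripts.

\section{Preliminaries}\label{secpre}

\subsection{Some notations}
For a counting path $Z$ on $[0,T]$ and a bounded Borel function $f$ on $[0,T]^k$, let $I_k(f)(Z)$ be the sum of $f(t_1,\dots,t_k)$ over all $k$-tuples of distinct jump times of $Z$. A \emph{polynomial} of degree at most $q$ is a functional $F=\sum_{k=0}^qI_k(f_k)$, where $I_0(f_0)$ is a constant. We put $|F|=\max_k\|f_k\|_\infty$. Products of polynomials are polynomials, as is seen by sorting the terms according to which times coincide. For example,
$$Z_t=I_1(\indiq_{[0,t]}),\qquad Z_sZ_t=I_2(\indiq_{[0,s]}\otimes\indiq_{[0,t]})+I_1(\indiq_{[0,s\wedge t]}).$$

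The joint cumulant of random variables $V_1,\dots,V_r$ is
$$\kappa(V_1,\dots,V_r)=\sum_\pi c_\pi\prod_{B\in\pi}\E\Big[\prod_{i\in B}V_i\Big],\qquad c_\pi=(-1)^{|\pi|-1}(|\pi|-1)!,$$
where $\pi$ runs over the partitions of $\{1,\dots,r\}$. It vanishes if the variables split into two independent nonempty families. Conversely, $\E[V_1\cdots V_r]=\sum_\pi\prod_{B\in\pi}\kappa((V_i)_{i\in B})$. We write $\mathrm B_n$ for the number of partitions of a set of size $n$.

\subsection{The genealogy of the actions}
Given $\theta$, the solution of \eqref{sys} has the law of the following branching process \cite{HO}. Each individual performs spontaneous actions at the times of a Poisson process of rate $\mu$. An action of $j$ at time $s$ has, for each $i$, children which are actions of $i$, at the times of a Poisson process with intensity $\beta\theta_{ij}\phi(t-s)dt$. All these Poisson processes are independent, and we put $\phi=0$ on $(-\infty,0)$.

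A \emph{$k$-forest} is a finite rooted forest $\cA$ with $k$ distinct vertices marked $1,\dots,k$, in which every vertex is a mark or an ancestor of a mark. Forests are taken up to isomorphisms preserving the marks; they have no nontrivial automorphism. We denote by $|\cA|$ the number of vertices and by $(u,u')$ the edge from a child $u$ to its parent $u'$. We set
$$
W(\cA,f)=\mu^{\#\text{roots}}\int_{[0,T]^{\cA}}f(t_1,\dots,t_k)\prod_{(u,u')}\phi(t_u-t_{u'})\prod_{u\in\cA}dt_u .
$$

\begin{lemma}\label{lemforest}
Let $i_1,\dots,i_k\le N$. Let $\Sigma$ be the sum of $f(t_1,\dots,t_k)$ over all $k$-tuples of distinct actions in $[0,T]$ whose $j$-th element is an action of $i_j$, at time $t_j$. Then
$$
\E_\theta[\Sigma]=\sum_{\cA}W(\cA,f)\sum_\ell\prod_{(u,u')}\beta\theta_{\ell(u)\ell(u')},
$$
where $\cA$ runs over the $k$-forests and $\ell$ over the maps $\cA\to\{1,\dots,N\}$ sending each mark $j$ to $i_j$.
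\end{lemma}

\begin{proof}
We may take $f\ge0$. A $k$-tuple of distinct actions forms, with all its ancestors, a $k$-forest $\cA$, and the authors of these actions give a map $\ell$. So fix $(\cA,\ell)$, and sum $f$ over the injections of $\cA$ into the set of actions which respect parents and authors and send roots to spontaneous actions.

Given the first generations, the pairs (parent, child) of the next one form a Poisson process. Its factorial moment measures are the tensor powers of its intensity. Integrating the generations from the last to the first, we get a factor $\beta\theta_{\ell(u)\ell(u')}\phi(t_u-t_{u'})dt_u$ for each edge and a factor $\mu\,dt_u$ for each root.
\end{proof}

All the series below converge absolutely, thanks to the estimate
\begin{equation}\label{summ}
\sum_{k\text{-forests}}W(\cA,1)\,\mathrm B_{|\cA|+1}\,x^{|\cA|}\le C_{k,x}\qquad(x\ge1),
\end{equation}
which is Lemma \ref{lemsumm} of the appendix.

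\section{Some limit theorems for the moments}\label{secmom}

\subsection{Averaging over the graph}
The next result replaces the random matrix estimates of the dense theory. It is uniform in $d\in[1/L,N]$.

\begin{theorem}\label{thcum}
Let $F,G,F_1,\dots,F_r$ be polynomials of degree at most $q$, with $r\le N$.

(i) $|\kappa(F_1(Z^1),\dots,F_r(Z^r))|\le C_{q,r}|F_1|\cdots|F_r|\,N^{1-r}$.

(ii) There are linear forms $\cM_b$, $b\in[0,L]$, not depending on $N$, such that $b\mapsto\cM_b(F)$ is continuous, $|\cM_b(F)|\le C_q|F|$, and
$$|\E[F(Z^1)]-\cM_\beta(F)|\le C_q|F|/N .$$

(iii) There are bilinear forms $\cC_b$ such that $N\Cov(F(Z^1),G(Z^2))\to\cC_b(F,G)$ as $N\to\infty$ and $\beta\to b$.
\end{theorem}

By multilinearity, it is enough to consider $F_i=I_{k_i}(f_i)$ with $k_i\ge1$. We put $k=\sum k_i$ and $f=f_1\otimes\dots\otimes f_r$, and we split the $k$ marks into $r$ consecutive \emph{groups} of sizes $k_i$.

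A \emph{diagram} $\Gamma$ is a $k$-forest $\cA$ together with a partition of its vertices into \emph{classes}, such that two marks share a class exactly when they are in the same group. The \emph{graph} of $\Gamma$ has the classes as vertices. It has one arc from a class to another, or to itself, whenever some vertex of the first has its parent in the second. We write
$$n=\text{number of edges of }\cA,\qquad v=\text{number of classes},\qquad a=\text{number of arcs}.$$
Then $a\le n<|\cA|$. If the graph is connected (ignoring orientations), then $v\le a+1$. When it is connected and $v=a+1$, we call $\Gamma$ a \emph{tree diagram}. Finally, $\pi(\cA)$ is the finest partition of the set of groups such that two groups meeting a common component of $\cA$ lie in the same block.

\begin{proof}[Proof of Theorem \ref{thcum}]
{\bf Step 1.} We apply Lemma \ref{lemforest} to each expectation in the definition of $\kappa=\kappa(F_1(Z^1),\dots,F_r(Z^r))$. Choosing one forest for each block of a partition $\pi$ amounts to choosing one forest $\cA$ such that $\pi$ is coarser than $\pi(\cA)$, and $W$ is multiplicative. Hence
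$$
\kappa=\sum_\cA W(\cA,f)\beta^n\sum_\ell\chi(\cA,\ell),\qquad \chi(\cA,\ell)=\sum_{\pi\text{ coarser than }\pi(\cA)}c_\pi\prod_{B\in\pi}\E[\Theta_B].
$$
Here $\ell$ equals $i$ on the $i$-th group, and $\Theta_B$ is the product of the $\theta_{\ell(u)\ell(u')}$ over the edges of the components that meet the groups of $B$. Thus $\chi$ is the joint cumulant of the $\Theta_B$, $B\in\pi(\cA)$.

\smallskip
{\bf Step 2.} The level sets of $\ell$ turn $\cA$ into a diagram $\Gamma$, and $\chi$ depends only on $\Gamma$ and $p$. Each $\prod_B\E[\Theta_B]$ is a power of $p$ with exponent at least $a$. So $\chi=p^aQ_\Gamma(p)$, where $Q_\Gamma$ is a polynomial bounded by $C_r$ on $[0,1]$.

Each block of $\pi(\cA)$ spans a connected part of the graph of $\Gamma$. If this graph is disconnected, the $\Theta_B$ therefore split into two families involving disjoint sets of entries of $\theta$, and $\chi=0$.

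A diagram arises from $(N-r)(N-r-1)\cdots(N-v+1)$ maps $\ell$. Since $\beta p=1/N$, we obtain
\begin{equation}\label{expansion}
N^{r-1}\kappa=\sum_{\Gamma\text{ connected}}W(\cA,f)\,\beta^{n-a}Q_\Gamma(p)\,N^{v-a-1}\prod_{j=r}^{v-1}\Big(1-\frac jN\Big).
\end{equation}
The last product lies in $[0,1]$ and is within $v^2/N$ of $1$. Moreover $N^{v-a-1}\le1$ and $\beta^{n-a}\le L^{|\cA|}$, and each forest carries at most $\mathrm B_{|\cA|}$ diagrams. Point (i) follows from \eqref{summ}.

\smallskip
{\bf Step 3.} If $r=1$, all the diagrams are connected and $Q_\Gamma=1$. We define $\cM_b(1)=1$ and, with $0^0=1$,
\begin{equation}\label{defM}
\cM_b(I_k(f))=\sum_{\text{tree diagrams}}W(\cA,f)\,b^{n-a}.
\end{equation}
The other diagrams carry a factor $N^{v-a-1}\le1/N$ in \eqref{expansion}. Using $v^2\le4^{|\cA|}$ and \eqref{summ}, we get (ii).

\smallskip
{\bf Step 4.} Let $r=2$, $N\to\infty$ and $\beta\to b$. We claim that $\beta^{n-a}Q_\Gamma(p)\to b^{n-a}Q_\Gamma(0)$. If $b>0$, this holds because $p\to0$. If $b=0$ and $n>a$, it holds because $Q_\Gamma$ is bounded. If $n=a$, the $\Theta_B$ are independent, so $Q_\Gamma$ is constant: it equals $1$ if $\pi(\cA)$ has one block and $0$ otherwise. Dominated convergence in \eqref{expansion} gives (iii), with
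$$\cC_b(F_1,F_2)=\sum_{\text{tree diagrams}}W(\cA,f)\,b^{n-a}Q_\Gamma(0).\qedhere$$
\end{proof}

\subsection{The limit equations}
A $1$-forest is a chain. Summing over the chains gives
\begin{equation}\label{chains}
\sum_{1\text{-forests}}W(\cA,f)=\int_0^Tf(t)\Big(\mu+\mu\sum_{n\ge1}\int_0^t\phi^{*n}(s)ds\Big)dt=\int_0^Tf(t)m(t)dt .
\end{equation}
Note that $\mu\le m\le C$. We put
$$z(t)=\int_0^tm(s)ds,\qquad y=\phi*z=z-\mu\iota,\qquad h_b(s,t)=\cM_b(Z_sZ_t).$$

\begin{lemma}\label{lemeq}
For all $b\in[0,L]$, we have $\cM_b(Z_t)=z(t)$ and
\begin{equation}\label{keyeq}
h_b-z\otimes z-z^\wedge=b\,(\phi\otimes\phi)\star h_b .
\end{equation}
The functions $y$ and $h_b$ are $C$-Lipschitz, and
\begin{equation}\label{bounds}
0\le y(t)\le Ct^2,\qquad y(T)\ge c,\qquad c\,(s\wedge t)\le h_b(s,t)\le C\,(s\wedge t).
\end{equation}
\end{lemma}

\begin{proof}
Consider a tree diagram with one group, and let $o$ be the class of the marks. Every class can be reached from $o$ along the arcs, and $a=v-1$. The graph is thus a tree oriented away from $o$. In particular the $j$-th ancestor of a mark lies in a class at distance $j$ from $o$.

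For $k=1$, the classes are then singletons and $n=a$. By \eqref{chains}, $\cM_b(I_1(f))=\int fm$.

For $k=2$, write $\cM_b(I_2(f))=\iint f\rho$, where $\rho\ge0$ and $\iint\rho\le C$. Neither mark is an ancestor of the other. We distinguish two cases.

$\bullet$ The marks do not have parents in a common class. The two lines of ancestors then stay in different branches of the graph. So $\cA$ consists of two disjoint chains, all the classes except $o$ are singletons, and $n=a$. These diagrams contribute $m\otimes m$ to $\rho$.

$\bullet$ The marks have parents in a common class. Delete the marks and mark their parents instead. This is a bijection onto the tree diagrams with one group of two marks (distinct parents) or of one mark (same parent). It lowers $n$ by $2$ and $a$ by $1$.

Consequently, with $\nu(ds,dt)=\rho(s,t)dsdt+m(s)ds\,\delta_s(dt)$,
$$
\rho(s,t)=m(s)m(t)+b\iint\phi(s-s')\phi(t-t')\,\nu(ds',dt').
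$$
Since $h_b(s,t)=\nu([0,s]\times[0,t])$, integrating this relation gives \eqref{keyeq}. The relation also shows that $\rho\le C$, whence the assertions on $h_b$. Those on $y$ follow from $\mu\le m\le C$ and from
$$y(T)\ge\mu\int_0^T\phi(t)(T-t)dt\ge\frac\mu{2L}\Big(\int_0^T\phi\Big)^2 .\qedhere$$
\end{proof}

\begin{lemma}\label{lemzero}
For every polynomial $F$, $\cM_0(F)$ is the expectation of $F$ under the law of a Poisson process with intensity $m$. If $f$ is symmetric and $F=I_2(f)-2I_1(\int f(\cdot,t)m(t)dt)$, then $\cC_0(F,F)=0$.
\end{lemma}

\begin{proof}
When $b=0$, the diagrams that contribute are the tree diagrams with $n=a$ for which $\pi(\cA)$ has one block. Glue together the marks of each group. The resulting multigraph is connected, and it has $n$ edges and at least $v=n+1$ vertices. So it is a tree, and the partition glues nothing else.

Hence no component of $\cA$ contains two marks of one group. If $r=2$, exactly one component meets both groups. Conversely, each such forest gives exactly one contributing diagram.

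For $r=1$, \eqref{chains} now gives $\cM_0(I_k(f))=\int f\,m^{\otimes k}$, which is the Poisson formula. For $r=2$ and symmetric $f_1,f_2$, it gives
$$
\cC_0(I_{k_1}(f_1),I_{k_2}(f_2))=\sum_{\text{connected $2$-forests}}W(\cA,\dot f_1\otimes\dot f_2),\qquad \dot f_i(s)=k_i\int f_i(s,\cdot)\,m^{\otimes(k_i-1)}.
$$
For the polynomial $F$ of the statement, the dotted kernels of its two terms cancel.
\end{proof}

\subsection{Convergence of the empirical averages}

\begin{prop}\label{propclt}
Let $F$ be a polynomial. In the regime of Theorem \ref{thclt},
$$
\frac1{\sqrt K}\sum_{i=1}^K\big(F(Z^i)-\cM_\beta(F)\big)\Longrightarrow\mathcal N\big(0,\ \cM_b(F^2)-\cM_b(F)^2+\gamma\,\cC_b(F,F)\big),
$$
the limit being possibly degenerate.
\end{prop}

\begin{proof}
By Theorem \ref{thcum}(ii) we may center at $\E[F(Z^1)]$. Put $G=F-\E[F(Z^1)]$ and $S=\sum_{i\le K}G(Z^i)$. By exchangeability,
$$
\E[S^q]=\sum_{\pi=\{B_1,\dots,B_r\}}K(K-1)\cdots(K-r+1)\,\E\Big[\prod_{j=1}^rG^{|B_j|}(Z^j)\Big],
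$$
where $\pi$ runs over the partitions of $\{1,\dots,q\}$. We expand the last expectation in cumulants, along the partitions $\tau$ of $\{B_1,\dots,B_r\}$. By Theorem \ref{thcum}(i), the term $(\pi,\tau)$ is $O(K^rN^{|\tau|-r})=O(K^{|\tau|})$.

As $G(Z^1)$ is centered, this term vanishes unless each block of $\tau$ covers at least two of the $q$ indices. So $|\tau|\le q/2$, and $\E[S^q]=o(K^{q/2})$ for odd $q$. For even $q$, equality means that the indices are paired, each pair forming either one block or two blocks of $\pi$. Therefore
$$
K^{-q/2}\E[S^q]=(q-1)!!\,\big(\Var F(Z^1)+K\Cov(F(Z^1),F(Z^2))\big)^{q/2}+o(1).
$$
Theorem \ref{thcum}(ii)--(iii) and the method of moments complete the proof.
\end{proof}

\section{Analysis of the function $\Psi$}\label{secpsi}

\begin{prop}\label{proppsi}
For all $b\in[0,L]$, it holds that $\Psi(z,h_b)=b$. There are $\delta,C>0$, depending only on $(T,L)$, such that on the ball of $\BB$ with center $(z,h_b)$ and radius $\delta$, the map $\Psi$ is of class $C^2$ with first and second differentials bounded by $C$.
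\end{prop}

The proof needs the independence of the regressors.

\begin{lemma}\label{lemind}
Let $y$ and $h$ be continuous and satisfy \eqref{bounds}. If
$$u=c_1\,y\otimes y+c_2\,(y\otimes\iota+\iota\otimes y)+c_3\,\iota\otimes\iota$$
satisfies $u\star h=0$, then $c_1=c_2=c_3=0$.
\end{lemma}

\begin{proof}
The function $u\star h$ is continuous, so it vanishes everywhere. Near the origin, $u(s,t)=st\,(c_3+O(s+t))$, and $h(s,t)>0$ for $s,t>0$. Evaluating $u\star h$ at $(\e,\e)$ for small $\e$ gives $c_3=0$.

Next we evaluate at $(\e,T)$. Since $y(T)>0$, for small $\e$,
$$
\big((\iota\otimes y)\star h\big)(\e,T)\ge c\int_0^\e(\e-s)s\,ds\int_\e^Ty(T-t)dt
$$
is at least a positive multiple of $\e^3$. The terms coming from $y\otimes y$ and $y\otimes\iota$ are at most $C\int_0^\e(\e-s)^2s\,ds=O(\e^4)$. So $c_2=0$. Finally $((y\otimes y)\star h)(T,T)>0$, so that $c_1=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proppsi}]
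We have $\|u\star u'\|_\HH\le T\|u\|_\HH\|u'\|_\HH$ and $\|x^\wedge\|_\HH^2\le2T\|x\|_2^2$. Hence $X_0,\dots,X_3$ are continuous polynomial maps from $\BB$ to $\HH$. By Cramer's rule, $\Psi$ is the quotient of a continuous polynomial by the Gram determinant of $(X_1,X_2,X_3)$, wherever this determinant is nonzero.

Consider all the triples $(\mu,y,h)$ with $\mu\in[1/L,L]$ and with $y,h$ being $C$-Lipschitz and satisfying \eqref{bounds}. They form a compact set for the uniform topology. At $(x,h)=(y+\mu\iota,h)$, the functions $X_1,X_2,X_3$ span the same space as the three functions $u\star h$ of Lemma \ref{lemind}. So the Gram determinant is positive on this compact set, hence bounded below. Polynomials and their differentials are bounded on bounded sets, and the regularity statement follows.

It remains to eliminate $\phi$. We convolve \eqref{keyeq} with $z\otimes z$ and use that $(z\otimes z)\star(\phi\otimes\phi)=y\otimes y$. Since $y=z-\mu\iota$, we find, at the point $(z,h_b)$,
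\begin{equation}\label{regress}
X_0=b\,(y\otimes y)\star h_b=b\,(X_1-\mu X_2+\mu^2X_3).
\end{equation}
Thus $\Psi(z,h_b)=b$.
\end{proof}

We now compute the differential at $(z,h_b)$. Near this point, let $w$ be the element of the span of $X_1,X_2,X_3$ such that $\langle w,X_1\rangle=1$ and $\langle w,X_2\rangle=\langle w,X_3\rangle=0$. Then
$$\Psi-b=\big\langle w,\ X_0-b(X_1-\mu X_2+\mu^2X_3)\big\rangle .$$
By \eqref{regress} the second factor vanishes at $(z,h_b)$, so we do not have to differentiate $w$. From now on $w$ denotes its value at that point. The partial differential of $\Psi$ in $h$ is $\langle g,\cdot\rangle$, where $g\in\HH$ is the symmetric function defined by
$$\langle g,u\rangle=\big\langle w,(z\otimes z-b\,y\otimes y)\star u\big\rangle,\qquad u\in\HH .$$
We set
\begin{equation}\label{deff}
f(s,t)=\int_s^T\!\int_t^Tg(s',t')\,dt'ds',\qquad F(Z)=\Psi'(z,h_b)(Z,Z\otimes Z).
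\end{equation}

\begin{lemma}\label{lemdiff}
We have $F=I_2(f)+I_1(f_1)$ for some bounded $f_1$, and $\iint f^2>0$. If $b=0$, then $f_1=-2\int f(\cdot,t)m(t)dt$.
\end{lemma}

\begin{proof}
The first claim follows from $\langle g,Z\otimes Z-Z^\wedge\rangle=I_2(f)(Z)$ and from the fact that a continuous linear form of $Z\in L^2$ is an $I_1$ with bounded kernel.

Since $\phi$ is bounded, the series $u=h_b+\sum_{n\ge1}b^n(\phi^{*n}\otimes\phi^{*n})\star h_b$ converges uniformly. It solves $u-b(\phi\otimes\phi)\star u=h_b$, so that $\langle g,u\rangle=\langle w,X_1\rangle=1$. Hence $g\ne0$, and the continuous function $f$ is not identically zero.

If $b=0$, then $h_0-z\otimes z-z^\wedge=0$ by \eqref{keyeq}. Differentiating $X_0$ gives $F(Z)=\langle g,Z\otimes Z-Z^\wedge\rangle-2\langle g,Z\otimes z\rangle$, which is the last claim.
\end{proof}

\section{The final result for the estimator}\label{secfin}

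Put $\Delta=(\bar Z-z,\cH-h_\beta)\in\BB$.

\begin{proof}[Proof of Theorem \ref{thrate}]
Let $G$ be one of the polynomials $Z_t$ or $Z_sZ_t$. By Theorem \ref{thcum}, the average $K^{-1}\sum_{i\le K}G(Z^i)$ has variance at most $C/K+C/N$, and its mean is within $C/N$ of $\cM_\beta(G)$. Integrating in $s$ and $t$, we get
\begin{equation}\label{delta}
\E[\|\Delta\|^2]\le C/K .
\end{equation}
By Proposition \ref{proppsi}, $|\hat\beta-\beta|\le C\|\Delta\|$ on the event $\{\|\Delta\|<\delta\}$. Markov's inequality gives the first bound. The second one follows, because $|\hat\beta-\beta|<\e\beta/(2L)$ implies $|\hat d/d-1|=|\hat\beta-\beta|/\hat\beta<\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thclt}]
{\bf Step 1.} By Theorem \ref{thcum}(ii), $h_\beta\to h_b$ in $\HH$. Taylor's formula at $(z,h_\beta)$, Proposition \ref{proppsi} and \eqref{delta} give, with $F$ as in \eqref{deff},
$$
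\sqrt K(\hat\beta-\beta)=\sqrt K\,\Psi'(z,h_b)\Delta+o_P(1)=\frac1{\sqrt K}\sum_{i=1}^K\big(F(Z^i)-\cM_\beta(F)\big)+o_P(1).
$$
Proposition \ref{propclt} yields the convergence in (i), with
$$\sigma^2=\sigma_0^2+\gamma\,\cC_b(F,F),\qquad\sigma_0^2=\cM_b(F^2)-\cM_b(F)^2 .$$
If $d/\sqrt K\to0$, then $\hat\beta/\beta\to1$ in probability, and the statement on $\hat d$ follows.

\smallskip
{\bf Step 2.} Let $b=0$. By Lemmas \ref{lemzero} and \ref{lemdiff}, $\cC_0(F,F)=0$ and $\sigma^2$ is the variance of $F(Z)$ for a Poisson process $Z$ with intensity $m$. With the martingale $M=Z-z$,
$$F(Z)+\iint f\,m\otimes m=2\int_0^T\!\int_0^{t-}f(s,t)\,dM_s\,dM_t .$$
This is the iterated integral met in \cite{L2}, here with a weight. Its variance is $2\iint f^2m\otimes m>0$, which proves (ii).

\smallskip
{\bf Step 3.} We check that $\sigma>0$ when $b>0$ and $\gamma=0$. In this case $\sigma^2=\lim\Var F(Z^1)$. Let $\xi$ count the spontaneous actions of individual $1$. Let $\eta$ count those actions of individual $1$ which descend from spontaneous actions of other individuals. Then $\xi$ is a Poisson process of rate $\mu$, independent of $\eta$.

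The remaining actions of individual $1$ correspond to chains with $n\ge1$ whose root is in the class of the mark. These are not tree diagrams, so by \eqref{expansion} their expected number is at most $C/N$. As all the moments of $Z^1_T$ are bounded, we deduce that $\sigma^2=\lim\Var F(\xi+\eta)$.

Given $\eta$, the variable $F(\xi+\eta)$ is the sum of $2\int_0^T\int_0^{t-}f\,d\tilde\xi\,d\tilde\xi$, where $\tilde\xi=\xi-\mu\iota$, and of a polynomial of degree at most $1$ in $\xi$. These two terms are orthogonal. Hence $\sigma^2\ge2\mu^2\iint f^2>0$.

\smallskip
{\bf Step 4.} Let $b>0$ and $\gamma>0$, and suppose that $\sigma=0$. Define $d'$ by $1/d'=1/d-c/\sqrt N$, with $c$ small. Step 1 applies to both sequences $d$ and $d'$, so the error of $\hat\beta$ is $o_P(N^{-1/2})$ under both. Thus $\|P^K_d-P^K_{d'}\|_{TV}\to1$. This contradicts Theorem \ref{thlow}(i), and (i) is proved.

\smallskip
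{\bf Step 5.} The numbers used to define $\hat\sigma^2$ differ from the $F(Z^i)$ by at most
$$C\,\|\Psi'(\bar Z,\cH)-\Psi'(z,h_b)\|\,(1+Z^i_T)^2 ,$$
and the norm tends to $0$ in probability. By Theorem \ref{thcum}, the empirical averages of $F$, $F^2$ and $(1+Z_T)^4$ converge in probability to their values under $\cM_b$. Hence $\hat\sigma^2\to\sigma_0^2$, which equals $\sigma^2$ when $\gamma b=0$.
\end{proof}

\section{Analysis of the likelihood and optimality}\label{seclow}

In this section $p\le1/2$, and $\mathbf Z=(Z^1,\dots,Z^N)$ is the whole system on $[0,T]$. We put
$$Y^j_t=\int_0^{t-}\phi(t-s)dZ^j_s,\qquad M^i_t=Z^i_t-\int_0^t\lambda^i_sds .$$
Given $\theta$, the $M^i$ are orthogonal martingales. For $\omega\in\{0,1\}^N$, let $\lambda_t(\omega)=\mu+\beta\sum_j\omega_jY^j_t$ and
$$\Lambda_i(\omega)=\exp\Big(\int_0^T\log\lambda_t(\omega)\,dZ^i_t-\int_0^T(\lambda_t(\omega)-1)dt\Big).$$
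By the likelihood formula for point processes \cite{J}, the law of $\mathbf Z$ given $\theta$ has density $\prod_i\Lambda_i(\theta_{i\cdot})$ with respect to $N$ independent Poisson processes of rate $1$. Each factor involves a single row of $\theta$. Consequently the rows are independent given $\mathbf Z$, and $P^N_d$ has density
$$q_d=\prod_{i=1}^Nq^i_d,\qquad q^i_d=\sum_\omega p^{|\omega|}(1-p)^{N-|\omega|}\Lambda_i(\omega),\qquad |\omega|=\sum_j\omega_j .$$
Recall that both $p$ and $\beta$ depend on $d$. Differentiating this finite sum, we find that $d\,\frac{\partial}{\partial d}\log q^i_d=\bar S_i$, where $\bar S_i=\E[S_i\mid\mathbf Z]$ and
$$
S_i=\sum_{j=1}^N\frac{\theta_{ij}-p}{1-p}-\int_0^T\frac{\lambda^i_t-\mu}{\lambda^i_t}\,dM^i_t .
$$
The variance of $S_i$ is at least $d$. The point is that conditioning on $\mathbf Z$ reduces it to $O(d^{-2})$.

\begin{lemma}\label{lemscore}
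We have $\E[\bar S_i\bar S_k]=0$ for $i\ne k$, and $\E[\bar S_i^2]\le C\beta^2$.
\end{lemma}

\begin{proof}
{\bf Step 1.} The variable $S_i$ is a function of $\mathbf Z$ and of the $i$-th row. By conditional independence of the rows, $\E[\bar S_i\bar S_k]=\E[S_iS_k]$ for $i\neq k$. This is zero, because the sums over $j$ are independent and centered, while given $\theta$ the two stochastic integrals are centered and orthogonal.

\smallskip
{\bf Step 2.} We take $i=1$ and write $\theta_j=\theta_{1j}$ and $n=Z^1_T$. We put
$$
A_j=\beta\int_0^TY^j_tdt,\qquad B_j=\sum_t\frac{\beta Y^j_t}{\lambda^1_t},\qquad R_j=\prod_t\Big(1-\frac{\beta Y^j_t}{\lambda^1_t}\Big),
$$
where $t$ runs over the jump times of $Z^1$. Then $S_1=\sum_jU_j$, with
$$U_j=\theta_j-\frac p{1-p}(1-\theta_j)-\theta_j(B_j-A_j).$$
When $\theta_j=1$, switching this entry to $0$ multiplies $\Lambda_1$ by $e^{A_j}R_j$. Bayes' formula thus gives $\frac p{1-p}\E[1-\theta_j\mid\mathbf Z]=\E[\theta_je^{A_j}R_j\mid\mathbf Z]$. Hence $\E[U_j\mid\mathbf Z]=\E[U'_j\mid\mathbf Z]$, where
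$$
U'_j=\theta_j\big(1-e^{A_j}R_j-B_j+A_j\big)=\theta_j\big[(1-B_j-R_j)+A_j(1-R_j)-(e^{A_j}-1-A_j)R_j\big].
$$

\smallskip
{\bf Step 3.} Put $u_j=\beta Z^j_T$, so that $A_j\le Cu_j$ and $B_j\le Cnu_j$. When $\theta_j=1$, the factors of $R_j$ lie in $[0,1]$, whence $0\le R_j\le1$ and $1-B_j\le R_j\le1-B_j+B_j^2/2$. It follows that
\begin{align*}
|U'_j|&\le C\theta_j(1+n)^2u_j^2&&\text{if }u_j\le1,\\
|U_j|&\le\theta_j+2p+C\theta_j(1+n)u_j\le C(\theta_j+p)(1+n)u_j^2&&\text{if }u_j>1.
\end{align*}
The event $\{u_j\le1\}$ is a function of $\mathbf Z$, so we may use $U'_j$ on it and $U_j$ off it. We obtain
$$
|\bar S_1|\le C\beta\,\E\big[(1+n)^2(\Xi+\Xi')\mid\mathbf Z\big],\qquad\Xi=\beta\sum_j\theta_j(Z^j_T)^2,\qquad\Xi'=\frac1N\sum_j(Z^j_T)^2 .
$$
All the moments of $n$ and $\Xi'$ are bounded, by Theorem \ref{thcum}, and $\E[\Xi^4]\le C$ by Lemma \ref{lemedge}. The Jensen and Cauchy--Schwarz inequalities end the proof.
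\end{proof}

\begin{proof}[Proof of Theorem \ref{thlow}]
Let $\psi$ be a function of $\mathbf Z$ with values in $[0,1]$, and let $d<d'$. We indicate the mean degree by a subscript. Since $\frac{\partial}{\partial x}q_x=x^{-1}q_x\sum_i\bar S_i$, Fubini's theorem, which applies by Lemma \ref{lemscore}, gives
$$
\E_{d'}[\psi]-\E_d[\psi]=\int_d^{d'}\E_x\Big[\psi\sum_{i=1}^N\bar S_i\Big]\frac{dx}x .
$$
By the same lemma, the expectation is at most $C\sqrt N/x$ in absolute value. This proves (i).

For (ii), let $\psi$ depend only on $Z^1,\dots,Z^K$. It suffices to show that $\E[\psi\bar S_i]=\E[\psi S_i]=0$ for $i>K$, since only $K$ terms then remain in the sum. Because $\phi=0$ on $[0,T/2]$, all the intensities equal $\mu$ up to time $T/2$. On $[0,T]$, each $\lambda^k$ is then a function of the $k$-th row of $\theta$ and of the Poisson measures restricted to the time interval $[0,T/2]$.

So $\psi$ is independent of the $i$-th row, and the first term of $S_i$ contributes nothing. Next, condition on $\theta$, on these restricted measures and on $\Pi^1,\dots,\Pi^K$. Then $\psi$ and $\lambda^i$ are fixed, and the second term of $S_i$ is a compensated integral against $\Pi^i$ on $(T/2,T]$. It is therefore centered.
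\end{proof}

\begin{proof}[Proof of Corollary \ref{corminimax}]
The upper bound follows by integrating $\min(1,Cd^2/(K\e^2))$ over $\e\in(0,1)$.

For the lower bound, take $\mu=1$ and $\phi=\indiq_{(T/2,T]}$, which satisfy $(H)$. Let $d=d_0$ and $d'=(1+\e)d_0$, with $\e=c\min(1,d_0/\sqrt K)\le1$. For $c$ small, Theorem \ref{thlow}(ii) gives $\|P^K_d-P^K_{d'}\|_{TV}\le1/2$. Every real number $x$ satisfies
$$1\wedge|x/d-1|+1\wedge|x/d'-1|\ge\frac{d'-d}{d'}\ge\frac\e2 .$$
Integrating against the minimum of the two laws, we see that the risks of any estimator at $d$ and at $d'$ add up to at least $\e/4$.
\end{proof}

\section{Appendix}

\begin{lemma}\label{lemsumm}
The estimate \eqref{summ} holds for all $k\ge1$ and $x\ge1$.
\end{lemma}

\begin{proof}
We build a $k$-forest by adding the lines of ancestors of the marks $1,\dots,k$ in turn. The $j$-th line adds a chain of $n_j\ge0$ new vertices. If $n_j=0$, the mark $j$ is one of the existing vertices. Otherwise the oldest new vertex is a root or the child of an existing vertex. So at most $(v+1)^k$ forests correspond to given $n_1,\dots,n_k$ with sum $v$.

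In $W(\cA,1)$ each vertex contributes a factor at most $L$, and the times are ordered along each chain. Hence $W(\cA,1)\le\prod_j(LT)^{n_j}/n_j!$. By the multinomial formula, the sum in \eqref{summ} is at most
$$\sum_{v\ge1}(v+1)^k\,\mathrm B_{v+1}\frac{(kLTx)^v}{v!}.$$
This is finite because $\sum_{v\ge0}\mathrm B_{v+1}\zeta^v/v!=e^\zeta\exp(e^\zeta-1)$ is an entire function.
\end{proof}

\begin{lemma}\label{lemedge}
The variable $\Xi=\beta\sum_j\theta_{1j}(Z^j_T)^2$ satisfies $\E[\Xi^4]\le C$.
\end{lemma}

\begin{proof}
Let $D=\sum_j\theta_{1j}$. As $D$ is binomial, $\E[e^{\beta D}]\le\exp(d(e^\beta-1))\le C$. By H\"older's inequality,
$$\Xi^4\le(\beta D)^{7/2}\Big(\beta\sum_j\theta_{1j}(Z^j_T)^{16}\Big)^{1/2}.$$
By the Cauchy--Schwarz inequality, it is enough to bound $\E[\beta\sum_j\theta_{1j}I_k(1)(Z^j)]$ for $1\le k\le16$.

We expand it by Lemma \ref{lemforest}. The factor $\beta\theta_{1j}$ is represented by an extra vertex, with label $1$, whose parent is the first mark. We sort the labellings according to the partition which they induce on the $|\cA|+1$ vertices. If this partition has $v$ classes and $a$ arcs, its graph is connected, so $v\le a+1$. It arises from at most $N^{v-1}$ labellings, each with expected weight $\beta^{n+1}p^a=\beta^{n+1-a}N^{-a}$, where $n<|\cA|$ is the number of edges of $\cA$. The expectation is thus at most $\sum_\cA W(\cA,1)\mathrm B_{|\cA|+1}L^{|\cA|}$, and we conclude by Lemma \ref{lemsumm}.
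\end{proof}

\end{document}
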